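\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{A list version of Edmonds' branching theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if the arc set of a digraph can be partitioned into $k$ branchings, then it can be coloured from arbitrary lists of size $k$ so that every colour class is a branching. This strengthens Edmonds' theorem on packing arborescences in the way that Galvin's theorem strengthens K\H{o}nig's edge-colouring theorem. The case $k=2$ is due to T. Kir\'aly, Pap \cite{KP}. Our result holds on-line, in mixed hypergraphs, and for list sizes that vary with the head, where we characterize the sizes that suffice. We also disprove the list colouring conjecture for two matroids. For every $k\ge 2$, we construct a graphic matroid and a partition matroid whose ground set is the disjoint union of $k$ common bases but cannot be coloured from certain lists of size $k$.
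\end{abstract}

{\bf Keywords: arborescence, mixed hypergraph, packing, list colouring, matroid intersection}

\section{Introduction}

The theorem of Edmonds \cite{Egy} on packing arborescences has been generalized in many ways. The roots may be flexible \cite{FA}, the arborescences may be subject to reachability or matroid constraints \cite{japan}, \cite{DNS}, \cite{cskir}, and the digraph may be replaced by a dypergraph or a mixed hypergraph \cite{fkiki}. See Szigeti \cite{Sz} for these results and their relations. None of them allows an individual arc to specify which members of the packing may use it. Lists of colours are the standard way to express such restrictions.

In the equivalent form given by Frank \cite{FC}, Edmonds' theorem tells us when an arc set can be partitioned into $k$ branchings. Branchings are the common independent sets of two matroids, and so are the matchings of a bipartite graph. The theorems of Edmonds and K\H{o}nig are the two classical cases in which the problem of partitioning into common independent sets is solved. The general problem is intractable \cite{BS}.

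Galvin \cite{Gal} proved that K\H{o}nig's theorem remains true when the $k$ colours are replaced by arbitrary lists of size $k$, and Seymour \cite{Sey} proved the same for partitioning a single matroid. This led to the conjecture that lists of size $k$ suffice for any two matroids whose ground set can be partitioned into $k$ common independent sets, see \cite{KP}, \cite{BSY}, \cite{ABGK}. T. Kir\'aly, Pap \cite{KP} verified it for the union of two spanning arborescences with a common root. As far as we know, the case of $k\ge 3$ arborescences has remained open, as has the conjecture itself. A general theorem of Berger, Guo \cite{BG} shows that lists of size $2k$ suffice.

We settle both questions. The conjecture is true for branchings, for every $k$. It remains true for mixed hyperbranchings, and when the lists are revealed one colour at a time. For general pairs of matroids it is false for every $k\ge 2$, even for a graphic matroid and a partition matroid, the two types that define branchings.

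The positive result uses the polynomial method of Alon, Tarsi \cite{AT}, in the on-line form due to Schauz \cite{Sch}. Our polynomial is a product of two determinants. The first one excludes monochromatic cycles, and the second one excludes repeated colours at a head. The relevant coefficient is a signed sum over partitions of the arc set. The fact underlying the matrix-tree theorem of Tutte \cite{Tut} shows that no term is negative, and Edmonds' theorem provides a positive term. Ellingham, Goddyn \cite{EG} used an absence of cancellation in a similar way for list edge-colourings of regular planar graphs. Our proof does not give a polynomial algorithm for finding the colouring.

Section \ref{branch} treats branchings and mixed hyperbranchings. Section \ref{two} treats general pairs of matroids.

\section{Definitions}

We write {\boldmath$[k]$} for $\{1,\dots,k\}$ and {\boldmath$\mathbb N$} for the set of positive integers. For a function $f$ on a finite set $V$ and $X\subseteq V$, let {\boldmath$f(X)$} $=\sum_{v\in X}f(v)$. If $X\neq\emptyset$, let {\boldmath$f_{\min}(X)$} $=\min\{f(v):v\in X\}$. If the columns of a matrix $M$ are indexed by an ordered set $S$ and $B\subseteq S$, then {\boldmath$M[B]$} is the submatrix formed by the columns in $B$.

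Let {\boldmath$D$} $=(V,A)$ be a digraph. Parallel arcs are allowed and loops are not. For $X\subseteq V$, {\boldmath$d^-_A(X)$} is the number of arcs entering $X$ and {\boldmath$i_A(X)$} is the number of arcs with both ends in $X$. A set $B\subseteq A$ is a {\it branching} if its arcs have distinct heads and it contains no directed cycle. The {\it root set} of $B$ consists of the vertices of $D$ that are not heads of arcs of $B$. A branching with root set $\{s\}$ is a {\it spanning $s$-arborescence}.

Let {\boldmath$\mathcal F$} $=(V,\mathcal E\cup\mathcal A)$ be a {\it mixed hypergraph}. The members of $\mathcal E$, called {\it hyperedges}, are vertex sets with at least two elements. Each member of $\mathcal A$, called a {\it dyperedge}, has one {\it head} and a non-empty set of {\it tails} different from the head. A dyperedge {\it enters} $X$ if its head is in $X$ and some tail is not, and {\boldmath$d^-_{\mathcal A}(X)$} counts such dyperedges. For $\mathcal Z\subseteq\mathcal E\cup\mathcal A$, {\boldmath$i_{\mathcal Z}(X)$} is the number of members of $\mathcal Z$ with all their vertices in $X$. We {\it orient} a hyperedge by making one of its vertices the head and the others the tails. We {\it trim} a dyperedge by deleting all its tails but one. A subset of $\mathcal E\cup\mathcal A$ is a {\it mixed hyperbranching} if it can be oriented and trimmed to a branching.

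Let {\boldmath$\mathcal I$} be a non-empty family of subsets of a finite set $S$, closed under taking subsets. A colouring of $S$ is {\it proper} if every colour class belongs to $\mathcal I$. We call $\mathcal I$ {\it $k$-colourable} if there is a proper colouring with colours from $[k]$. For $g:S\to\mathbb N$, we call $\mathcal I$ {\it $g$-choosable} if for all lists $L(e)$ with $|L(e)|\ge g(e)$ $(e\in S)$ there is a proper colouring in which every $e$ receives a colour from $L(e)$.

The on-line version is a game between two players. In each round, Lister presents a non-empty set $U$ of uncoloured elements. Painter then chooses a possibly empty set $B\subseteq U$ with $B\in\mathcal I$ and gives it a new colour. Painter loses if, at the end of a round, some element $e$ has been presented $g(e)$ times and is still uncoloured. We call $\mathcal I$ {\it $g$-paintable} if Painter has a strategy that never loses. This implies that $\mathcal I$ is $g$-choosable, because Lister may go through the colours and present, for each of them, the uncoloured elements having it in their lists. If $g$ is constantly $k$, we say {\it $k$-choosable} and {\it $k$-paintable}.

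For a digraph, a mixed hypergraph, a matroid and a pair of matroids, these notions refer to the family of branchings, mixed hyperbranchings, independent sets and common independent sets, respectively.

\section{List colouring with mixed hyperbranchings}\label{branch}

We first recall the results on branchings that lead to our main theorem. We then state the theorem and derive it from three lemmas.
\medskip

We need Edmonds' theorem in its form with prescribed root sets.

\begin{theo}[Edmonds \cite{Egy}]\label{edmonds}
Let $D=(V,A)$ be a digraph and $R_1,\dots,R_k$ non-empty subsets of $V$. There exist disjoint branchings in $D$ with root sets $R_1,\dots,R_k$ if and only if
\begin{eqnarray*}
d^-_A(X)&\ge&|\{j\in[k]:R_j\cap X=\emptyset\}|\qquad\text{for every }\emptyset\neq X\subseteq V.
\end{eqnarray*}
\end{theo}

The special case of spanning arborescences with a common root is equivalent to the following colouring theorem.

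\begin{theo}[Frank \cite{FC}]\label{frank}
Let $D=(V,A)$ be a digraph and $k\in\mathbb N$. Then $D$ is $k$-colourable if and only if
\begin{eqnarray}
d^-_A(v)&\le&k\hskip 2.05truecm\text{for every }v\in V,\label{deg}\\
i_A(X)&\le&k(|X|-1)\qquad\text{for every }\emptyset\neq X\subseteq V.\label{sparse}
\end{eqnarray}
\end{theo}

Its list version is known for $k=2$.

\begin{theo}[T. Kir\'aly, Pap \cite{KP}]\label{kp}
A digraph whose arc set is the disjoint union of two spanning $s$-arborescences is $2$-choosable.
\end{theo}

We prove the list version for every $k$.

\begin{theo}\label{listedmonds}
Let $D=(V,A)$ be a digraph and $k\in\mathbb N$. Then $D$ is $k$-choosable if and only if \eqref{deg} and \eqref{sparse} hold.
\end{theo}

By Theorem \ref{frank}, this says that every $k$-colourable digraph is $k$-choosable. In particular, it contains Theorem \ref{kp}.

One might try to attach lists to the cut form of Edmonds' theorem instead, by asking that $k$ different colours enter every non-empty set avoiding the root $s$. No bound on the list size suffices for this, even for $k=2$. Take a path $v_1,\dots,v_{2m}$ with arcs in both directions, and add the arcs $sv_1$ and $sv_{2m}$. This digraph is the disjoint union of two spanning $s$-arborescences. For $i\le m<j$, exactly two arcs enter $\{v_i,\dots,v_j\}$, and they would need different colours. These conflicts form the graph $K_{m,m}$, whose list chromatic number tends to infinity \cite{ERT}.
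\medskip

Theorem \ref{listedmonds} is a special case of our main result.

\begin{theo}\label{main}
Let $\mathcal F=(V,\mathcal E\cup\mathcal A)$ be a mixed hypergraph and $f:V\to\mathbb N$ a function that is constant on each hyperedge. For $e\in\mathcal E$, let $g(e)$ be the value of $f$ on the vertices of $e$. For $e\in\mathcal A$, let $g(e)$ be the value of $f$ at the head of $e$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mathcal F$ is $g$-paintable.
\item[(b)] $\mathcal F$ is $g$-choosable.
\item[(c)] $\mathcal F$ has a proper colouring from the lists $L(e)=[g(e)]$.
\item[(d)] For every $\emptyset\neq X\subseteq V$,
\begin{eqnarray}
i_{\mathcal E}(X)+\sum_{v\in X}d^-_{\mathcal A}(v)&\le&f(X),\label{hdeg}\\
i_{\mathcal E\cup\mathcal A}(X)&\le&f(X)-f_{\min}(X).\label{hsparse}
\end{eqnarray}
\end{itemize}
\end{theo}

If $\mathcal E=\emptyset$, then $f$ is arbitrary. For a digraph and a constant $f$ we obtain Theorem \ref{listedmonds}. For an undirected graph and a constant $f$ we obtain the theorem of Seymour \cite{Sey} that list arboricity equals arboricity.
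\medskip

The first lemma is a form of the paintability Nullstellensatz of Schauz \cite{Sch}. We include a short proof. A monomial {\it occurs} in a polynomial if its coefficient is not zero.

\begin{lemma}\label{paint}
Let $\mathcal I$ be a non-empty family of subsets of $S$ closed under taking subsets, $g:S\to\mathbb N$, and $\Phi$ a real polynomial in the variables $x_e$ $(e\in S)$. Suppose that
\begin{itemize}
\item[(i)] for every $B\subseteq S$ not in $\mathcal I$, identifying the variables $x_e$ $(e\in B)$ turns $\Phi$ into zero,
\item[(ii)] the monomial $\prod_{e\in S}x_e^{g(e)-1}$ occurs in $\Phi$.
\end{itemize}
Then $\mathcal I$ is $g$-paintable.
\end{lemma}

\begin{proof}
Let {\boldmath$S_t$} be the set of uncoloured elements after $t$ rounds. For $e\in S_t$, let {\boldmath$d_t(e)$} be $g(e)-1$ minus the number of times $e$ has been presented. Let {\boldmath$\Phi_t$} be obtained from $\Phi$ by substituting, for each $i\le t$, a new indeterminate $y_i$ for the variables of the elements coloured in round $i$. We regard $\Phi_t$ as a polynomial in $x_e$ $(e\in S_t)$ with coefficients in $\mathbb R[y_1,\dots,y_t]$. Painter maintains the following property:
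\begin{equation}\label{inv}
\text{some monomial }\prod_{e\in S_t}x_e^{\delta(e)}\text{ with }0\le\delta\le d_t\text{ occurs in }\Phi_t.
\end{equation}
By (ii), it holds for $t=0$. As long as it holds, we have $d_t\ge 0$, so Painter has not lost.

Suppose that \eqref{inv} holds with the exponent vector $\delta$, and that Lister presents $U$. Let $y=y_{t+1}$ and {\boldmath$W$} $=\{e\in U:\delta(e)=d_t(e)\}$. Let {\boldmath$\Psi$} be the coefficient of $\prod_{e\in S_t-W}x_e^{\delta(e)}$ in $\Phi_t$, a polynomial in $x_e$ $(e\in W)$. For $e\in W$, define two linear maps, which treat all the other variables as constants, by
\begin{eqnarray*}
\alpha_e(x_e^m)=y^m,\qquad
\beta_e(x_e^m)=\begin{cases}y^m&\text{if }m<\delta(e),\\ 0&\text{if }m\ge\delta(e).\end{cases}
\end{eqnarray*}
The map $\prod_{e\in W}(\alpha_e-\beta_e)$ sends $\prod_{e\in W}x_e^{m(e)}$ to $y^{m(W)}$ if $m\ge\delta$ on $W$, and to zero otherwise. Hence the coefficient of $y^{\delta(W)}$ in the image of $\Psi$ equals the coefficient of $\prod_{e\in W}x_e^{\delta(e)}$ in $\Psi$, which is not zero. Expanding the product of the maps, we find a set {\boldmath$B$} $\subseteq W$ such that
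\begin{eqnarray*}
\Big(\prod_{e\in W-B}\beta_e\Big)\Big(\prod_{e\in B}\alpha_e\Big)\Psi\neq 0.
\end{eqnarray*}
Thus, after substituting $y$ for $x_e$ $(e\in B)$ in $\Phi_t$, some monomial occurs whose exponent is smaller than $\delta(e)$ for $e\in W-B$ and equal to $\delta(e)$ for $e\in S_t-W$. In particular, the substitution does not give zero, so $B\in\mathcal I$ by (i). Painter colours $B$. Since $\delta(e)\le d_t(e)-1$ for $e\in U-W$, this monomial shows that \eqref{inv} holds for $t+1$.
\end{proof}

We now define the polynomial. Let $S$ be an ordered finite set and $g:S\to\mathbb N$. For $j\in[k]$, let $M_j$ and $N_j$ be real matrices with $r_j$ rows and with columns indexed by $S$. Assume that
\begin{equation}\label{format}
r_1+\dots+r_k=|S|,\quad\text{and column $e$ of $N_j$ is zero whenever }j>g(e).
\end{equation}
Multiply column $e$ of $M_j$ by $x_e^{j-1}$ for all $e$ and $j$, and place the $k$ resulting matrices one below the other. This gives a square matrix {\boldmath$M(x)$}. Obtain {\boldmath$N(x)$} from $N_1,\dots,N_k$ in the same way, but with the multipliers $x_e^{g(e)-j}$. By \eqref{format}, its entries are polynomials. Let
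\begin{equation}\label{phi}
\text{\boldmath$\Phi$}=\det M(x)\cdot\det N(x).
\end{equation}

\begin{lemma}\label{coef}
The coefficient of $\prod_{e\in S}x_e^{g(e)-1}$ in $\Phi$ is
\begin{equation}\label{sum}
\sum_{(B_1,\dots,B_k)}\ \prod_{j=1}^k\det M_j[B_j]\cdot\det N_j[B_j],
\end{equation}
where the sum is over the ordered partitions of $S$ with $|B_j|=r_j$ for every $j\in[k]$.
\end{lemma}

\begin{proof}
We identify such a partition with the map $c:S\to[k]$ for which $B_j=c^{-1}(j)$. Laplace expansion along the $k$ blocks of rows gives
\begin{eqnarray*}
\det M(x)&=&\sum_c\varepsilon(c)\prod_{j=1}^k\det M_j[c^{-1}(j)]\ \prod_{e\in S}x_e^{c(e)-1},\\
\det N(x)&=&\sum_{c'}\varepsilon(c')\prod_{j=1}^k\det N_j[{c'}^{-1}(j)]\ \prod_{e\in S}x_e^{g(e)-c'(e)}.
\end{eqnarray*}
The sign function $\varepsilon$ is the same in both expansions, because the blocks have the same sizes. In the product of the terms of $c$ and $c'$, the exponent of $x_e$ is $g(e)-1+c(e)-c'(e)$. So only the pairs with $c=c'$ contribute to the required coefficient, and for them $\varepsilon(c)\varepsilon(c')=1$.
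\end{proof}

The next lemma is the heart of the proof. We choose the matrices so that \eqref{sum} counts the packings given by Theorem \ref{edmonds}.

\begin{lemma}\label{tight}
Let $D=(V+s,A)$ be a digraph in which no arc enters $s$, and let $f:V\to\mathbb N$ satisfy
\begin{eqnarray}
d^-_A(v)&=&f(v)\hskip 1.3truecm\text{for every }v\in V,\label{eqdeg}\\
d^-_A(X)&\ge&f_{\min}(X)\qquad\text{for every }\emptyset\neq X\subseteq V.\label{cut}
\end{eqnarray}
Then $D$ is $g$-paintable, where $g(uv)=f(v)$ for every $uv\in A$.
\end{lemma}

\begin{proof}
Let {\boldmath$k$} be the maximum value of $f$. For $j\in[k]$, let {\boldmath$V_j$} $=\{v\in V:f(v)\ge j\}$ and {\boldmath$R_j$} $=(V+s)-V_j$. Define matrices {\boldmath$M_j$} and {\boldmath$N_j$}, with rows indexed by $V_j$ and columns by $A$, by
\begin{eqnarray*}
M_j(v,e)=\begin{cases}1&\text{if $v$ is the head of $e$},\\-1&\text{if $v$ is the tail of $e$},\\0&\text{otherwise},\end{cases}
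\qquad
N_j(v,e)=\begin{cases}1&\text{if $v$ is the head of $e$},\\0&\text{otherwise}.\end{cases}
\end{eqnarray*}
By \eqref{eqdeg}, we have $\sum_{j=1}^k|V_j|=f(V)=|A|$. If $j>g(e)$, then the head of $e$ is not in $V_j$. Hence \eqref{format} holds, and we can define $\Phi$ by \eqref{phi}.

\begin{claim}\label{vanish}
If $B\subseteq A$ is not a branching, then identifying the variables $x_e$ $(e\in B)$ turns $\Phi$ into zero.
\end{claim}

\begin{proof}
If two arcs of $B$ have the same head, then they have the same value of $g$, so their columns in $N(x)$ become equal. Otherwise $B$ contains a directed cycle $C$. In each $M_j$, the columns of $C$ sum to zero. After the identification, these columns are all multiplied by the same factor within block $j$. Hence the columns of $C$ sum to zero in $M(x)$.
\end{proof}

\begin{claim}\label{sign}
Let $B\subseteq A$ with $|B|=|V_j|$. Then $\det M_j[B]\cdot\det N_j[B]$ is $1$ if $B$ is a branching with root set $R_j$, and is $0$ otherwise.
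\end{claim}

\begin{proof}
If some vertex of $V_j$ is not the head of an arc of $B$, then $N_j[B]$ has a zero row. So we may suppose that taking heads is a bijection from $B$ to $V_j$. If $B$ contains a directed cycle, then the columns of $M_j[B]$ are dependent.

In the remaining case, $B$ is a branching with root set $R_j$. The product of the two determinants does not change if we permute the rows, or the columns, of both matrices in the same way. Order $V_j$ so that $u$ precedes $v$ whenever $u,v\in V_j$ and $uv\in B$, and order $B$ according to the heads. Then $N_j[B]$ is the identity matrix, and $M_j[B]$ is upper triangular with ones on the diagonal.
\end{proof}

By Lemma \ref{coef} and Claim \ref{sign}, the coefficient of $\prod_{e\in A}x_e^{g(e)-1}$ in $\Phi$ is the number of ordered partitions of $A$ into branchings with root sets $R_1,\dots,R_k$. We show that this number is positive. A set containing $s$ meets every $R_j$. A non-empty set $X\subseteq V$ is disjoint from $R_j$ if and only if $j\le f_{\min}(X)$. So, by \eqref{cut} and Theorem \ref{edmonds}, there are disjoint branchings with these root sets. Together they have $\sum_{j=1}^k|V_j|=|A|$ arcs, so they partition $A$.

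Thus $\Phi$ satisfies condition (ii) of Lemma \ref{paint}. By Claim \ref{vanish}, it also satisfies condition (i), so $D$ is $g$-paintable.
\end{proof}

It remains to reduce Theorem \ref{main} to Lemma \ref{tight}.

\begin{proof}[Proof of Theorem \ref{main}]
The implications (a) $\Longrightarrow$ (b) $\Longrightarrow$ (c) are immediate.
\medskip

\noindent(c) {\boldmath$\Longrightarrow$} (d): Orient and trim each colour class to a branching. In the resulting digraph, the arcs with head $v$ have distinct colours from $[f(v)]$, so there are at most $f(v)$ of them. Every element counted on the left of \eqref{hdeg} becomes an arc with head in $X$, and \eqref{hdeg} follows.

Every element counted on the left of \eqref{hsparse} becomes an arc with both ends in $X$. At most $|\{v\in X:f(v)\ge j\}|$ of these arcs have colour $j$. For $j\le f_{\min}(X)$ this bound is $|X|$, and it can be lowered by one because the colour class has no directed cycle. Summing over $j$ gives \eqref{hsparse}.
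\medskip

\noindent(d) {\boldmath$\Longrightarrow$} (a): By \eqref{hdeg} for singletons, $f(v)-d^-_{\mathcal A}(v)\ge 0$ for every $v\in V$. By \eqref{hdeg} and Hall's theorem, we can orient the hyperedges so that each $v$ is the head of at most $f(v)-d^-_{\mathcal A}(v)$ of them. Add a new vertex {\boldmath$s$}, and add arcs from $s$ to each $v\in V$ until its in-degree is $f(v)$. Let {\boldmath$\mathcal A'$} be the resulting set of dyperedges. A dyperedge with head in $X$ either enters $X$ or has all its vertices in $X$. Hence, by \eqref{hsparse},
\begin{equation}\label{hcut}
d^-_{\mathcal A'}(X)\ge f_{\min}(X)\qquad\text{for every }\emptyset\neq X\subseteq V.
\end{equation}
The following is the trimming argument of Frank, T. Kir\'aly, Z. Kir\'aly \cite{fkiki}.

\begin{claim}\label{trim}
The dyperedges of $\mathcal A'$ can be trimmed so that \eqref{hcut} remains true.
\end{claim}

\begin{proof}
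It suffices to show that if a dyperedge $e$ has two tails $u_1$ and $u_2$, then one of them can be deleted from $e$. Suppose not. Then, for $i=1,2$, there is a set $X_i\subseteq V$ that satisfies \eqref{hcut} with equality and such that $u_i$ is the only vertex of $e$ outside $X_i$. The dyperedge $e$ enters $X_1$, $X_2$ and $X_1\cap X_2$, but not $X_1\cup X_2$. The in-degree function of the other dyperedges is submodular, so
\begin{eqnarray*}
f_{\min}(X_1)+f_{\min}(X_2)&=&d^-_{\mathcal A'}(X_1)+d^-_{\mathcal A'}(X_2)\\
&>&d^-_{\mathcal A'}(X_1\cap X_2)+d^-_{\mathcal A'}(X_1\cup X_2)\\
&\ge&f_{\min}(X_1\cap X_2)+f_{\min}(X_1\cup X_2).
\end{eqnarray*}
This is impossible, since $f_{\min}(X_1\cup X_2)$ is the smaller of $f_{\min}(X_1)$ and $f_{\min}(X_2)$, while $f_{\min}(X_1\cap X_2)$ is at least the larger.
\end{proof}

The digraph $D$ given by Claim \ref{trim} satisfies \eqref{eqdeg} and \eqref{cut}, so Lemma \ref{tight} gives Painter a strategy on $D$. Each $e\in\mathcal E\cup\mathcal A$ corresponds to an arc of $D$ whose head $v$ satisfies $f(v)=g(e)$. A branching formed by such arcs corresponds to a mixed hyperbranching of $\mathcal F$. Painter can therefore use the same strategy on $\mathcal F$.
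\end{proof}

Theorem \ref{main} also applies to packings of arborescences that are not spanning.

\begin{cor}\label{packing}
Let $D=(V,A)$ be a digraph and $f:V\to\mathbb N$. Suppose that $A$ is partitioned into arborescences and that each vertex $v$ belongs to at most $f(v)$ of them. Then $D$ is $g$-paintable, where $g(uv)=f(v)$ for every $uv\in A$.
\end{cor}

\begin{proof}
We have $d^-_A(v)\le f(v)$ for every $v\in V$, so \eqref{hdeg} holds. Let $w\in X\subseteq V$. An arborescence with vertex set $Y$ has at most $\max\{|X\cap Y|-1,0\}\le|(X-w)\cap Y|$ arcs inside $X$. Summing over the arborescences gives $i_A(X)\le f(X)-f(w)$, so \eqref{hsparse} holds.
\end{proof}

After orienting and trimming, Corollary \ref{packing} covers both kinds of packings studied in \cite{Sz}. The elements used by a $k$-regular packing of mixed hyperarborescences can be properly coloured from any lists of size $k$. For a matroid-reachability-based packing of mixed arborescences, we take $f(v)$ to be the rank of the set of roots from which $v$ is reachable, and we delete the vertices where this rank is zero.

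\section{List colouring of two matroids}\label{two}

We now turn to the general conjecture. After recalling the known results, we give a sufficient condition that comes from the proof above, and then the counterexamples.
\medskip

The conjecture was suggested by the following two theorems.

\begin{theo}[Seymour \cite{Sey}]\label{seymour}
Every $k$-colourable matroid is $k$-choosable.
\end{theo}

The on-line version of Theorem \ref{seymour} is due to Laso\'n, Lubawski \cite{LL}. Below, a {\it partition matroid} is given by a partition of the ground set into {\it parts}, and a set is independent if it has at most one element in each part.

\begin{theo}[Galvin \cite{Gal}]\label{galvin}
Every $k$-colourable pair of partition matroids is $k$-choosable.
\end{theo}

For arbitrary pairs there is an approximate result.

\begin{theo}[Berger, Guo \cite{BG}]\label{bg}
If ${\sf M}$ is a $p$-colourable matroid and ${\sf N}$ is a $q$-colourable matroid on the same ground set, then the pair $({\sf M},{\sf N})$ is $(p+q)$-choosable.
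\end{theo}

Our method gives the exact value for a union of common bases whenever the two matroids have real representations whose signs agree, as they do in Claim \ref{sign}.

\begin{theo}\label{coherent}
Let $M$ and $N$ be real matrices of rank $r$, with $r$ rows and with columns indexed by $S$, such that $\det M[B]\cdot\det N[B]\ge 0$ for every $r$-element set $B\subseteq S$. If $S$ is the disjoint union of $k$ common bases of the column matroids of $M$ and $N$, then this pair of matroids is $k$-paintable.
\end{theo}

\begin{proof}
Define $\Phi$ by \eqref{phi}, with $g$ constantly $k$ and with $M_j=M$ and $N_j=N$ for every $j\in[k]$. No term of \eqref{sum} is negative, and the given partition provides a positive one. If the columns in $B$ are dependent in $M$ or in $N$, then the same dependence holds in $M(x)$ or in $N(x)$ once the variables $x_e$ $(e\in B)$ are identified. The theorem follows from Lemmas \ref{paint} and \ref{coef}.
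\end{proof}

Our second main result shows that the sign condition cannot be omitted.

\begin{theo}\label{counter}
For every $k\ge 2$, there exist a graphic matroid ${\sf M}$ and a partition matroid ${\sf N}$ on the same ground set $S$ such that $S$ is the disjoint union of $k$ common bases but $({\sf M},{\sf N})$ is not $k$-choosable.
\end{theo}

The construction is built on $K_4$, the classical obstruction to partitioning into common bases \cite{DM}. For related gadget constructions, used there to prove hardness, see \cite{BS}, \cite{BCK}, \cite{HKK}.

\begin{proof}
A {\it bundle} is a set of $k-1$ parallel edges. Let {\boldmath${\sf M}$} be the graphic matroid of the vertex-disjoint union of the following graphs.
\begin{itemize}
\item For $1\le i<j\le k$, the graph {\boldmath$G_{ij}$} has four vertices $o,w,p,q$. It has three single edges {\boldmath$s_i^j$} $=wp$, {\boldmath$s_j^i$} $=wq$ and {\boldmath$t_{ij}$} $=pq$. It also has three bundles {\boldmath$B_i^j$}, {\boldmath$B_j^i$} and {\boldmath$C_{ij}$}, which join $o$ to $p$, $q$ and $w$, respectively.
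\item For $i\in[k]$, the graph {\boldmath$G_{ii}$} consists of $k$ parallel edges, divided into an edge {\boldmath$s_i^i$} and a bundle {\boldmath$B_i^i$}.
\end{itemize}
Upper indices are taken modulo $k$. Let {\boldmath${\sf N}$} be the partition matroid with the parts
\begin{eqnarray*}
C_{ij}+t_{ij}\quad(1\le i<j\le k)\qquad\text{and}\qquad B_i^j+s_i^{j+1}\quad(i,j\in[k]).
\end{eqnarray*}
Every part has $k$ elements.

We first partition the ground set into $k$ common bases. For all $i,j\in[k]$, give $s_i^j$ the colour $i$ and give the edges of $B_i^j$ the $k-1$ colours of $[k]-i$. For $i<j$, give $t_{ij}$ the colour $i$ and give the edges of $C_{ij}$ the $k-1$ colours of $[k]-i$. Each colour appears exactly once in each part and in each $G_{ii}$. In $G_{ij}$ with $i<j$, colour $i$ forms the path $o,q,p,w$, colour $j$ forms the path $p,o,w,q$, and every other colour forms a spanning star with centre $o$. So every colour class is a common basis.

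We now define lists of size $k$. For every $i\in[k]$, the edge $s_i^i$ has the list $[k+1]-\{1\}$, and the edges of $B_i^i$ have the list $[k+1]-\{2\}$. All the other edges have the list $[k]$. Suppose that {\boldmath$c$} is a proper colouring from these lists. For $i<j$, each bundle $B$ of $G_{ij}$ carries $k-1$ distinct colours of $[k]$. Let {\boldmath$m(B)$} be the missing one.

\begin{claim}\label{gadget}
For $i<j$, we have $c(s_i^j)=m(B_i^j)$ and $c(s_j^i)=m(B_j^i)$, and these two colours are different.
\end{claim}

\begin{proof}
Let $a=m(B_i^j)$, $b=m(B_j^i)$ and $z=m(C_{ij})$. Since $C_{ij}+t_{ij}$ is a part, we have $c(pq)=z$. The $3k$ edges of $G_{ij}$ are partitioned into $k$ forests on four vertices, so every colour forms a spanning tree, with three edges. Hence each colour appears on as many single edges as there are bundles missing it. It follows that $c(wp)$ and $c(wq)$ are $a$ and $b$ in some order.

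The tree of colour $z$ has no edge from $o$ to $w$, so it contains $wp$ or $wq$. Thus $z\in\{a,b\}$. If $a=b$, then the triangle $wpq$ is monochromatic, so $a\neq b$. By the symmetry between $p$ and $q$, we may suppose that $z=a$. The tree of colour $b$ then contains neither $pq$ nor an edge from $o$ to $q$, so it contains $wq$. Hence $c(wq)=b$ and $c(wp)=a$.
\end{proof}

Fix $i\in[k]$. If neither $j$ nor $j+1$ equals $i$ modulo $k$, then the part $B_i^j+s_i^{j+1}$ shows that $c(s_i^{j+1})=m(B_i^j)$. Let $j$ run through $i+1,\dots,i+k-1$. Using Claim \ref{gadget}, we obtain a colour {\boldmath$a_i$} $\in[k]$ such that
\begin{equation}\label{wire}
c(s_i^j)=m(B_i^j)=a_i\qquad\text{for every }j\in[k]-i.
\end{equation}
By Claim \ref{gadget}, the colours $a_1,\dots,a_k$ are distinct, so $a_i=1$ for some $i$. Then $B_i^{i-1}$ carries the colours $2,\dots,k$. The edge $s_i^i$ lies in the same part, so $c(s_i^i)=k+1$. The edges of $B_i^i$ are parallel to $s_i^i$, so they carry all the colours of $[k]-\{2\}$. The edge $s_i^{i+1}$ lies in the same part as $B_i^i$, so $c(s_i^{i+1})=2$. This contradicts \eqref{wire}.
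\end{proof}

For $k=2$ the counterexample has ten elements, and its graph consists of a copy of $K_4$ and two pairs of parallel edges.

\begin{thebibliography}{99}

\bibitem{ABGK}
{\scshape R. Aharoni, E. Berger, H. Guo, D. Kotlar},
Coloring, list coloring, and fractional coloring in intersections of matroids,
arXiv preprint (2024).

\bibitem{AT}
{\scshape N. Alon, M. Tarsi},
Colorings and orientations of graphs,
{\itshape Combinatorica} {\bfseries 12} (1992) 125--134.

\bibitem{BCK}
{\scshape K. B\'erczi, G. Cs\'aji, T. Kir\'aly},
On the complexity of packing rainbow spanning trees,
{\itshape Discrete Math.} {\bfseries 346} (2023) 113297.

\bibitem{BS}
{\scshape K. B\'erczi, T. Schwarcz},
Complexity of packing common bases in matroids,
{\itshape Math. Program.} {\bfseries 188} (2021) 1--18.

\bibitem{BSY}
{\scshape K. B\'erczi, T. Schwarcz, Y. Yamaguchi},
List coloring of two matroids through reduction to partition matroids,
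{\itshape SIAM J. Discret. Math.} {\bfseries 35} (2021) 2192--2209.

\bibitem{BG}
{\scshape E. Berger, H. Guo},
Coloring the intersection of two matroids,
{\itshape Proc. Amer. Math. Soc.} {\bfseries 153} (2025).

\bibitem{DM}
{\scshape J. Davies, C. McDiarmid},
Disjoint common transversals and exchange structures,
{\itshape J. London Math. Soc.} {\bfseries 14} (1976) 55--62.

\bibitem{DNS}
{\scshape O. Durand de Gevigney, V. H. Nguyen, Z. Szigeti},
Matroid-based packing of arborescences,
{\itshape SIAM J. Discret. Math.} {\bfseries 27} (2013) 567--574.

\bibitem{Egy}
{\scshape J. Edmonds},
Edge-disjoint branchings,
in: {\itshape Combinatorial Algorithms}, Academic Press, New York (1973) 91--96.

\bibitem{EG}
{\scshape M. N. Ellingham, L. Goddyn},
List edge colourings of some 1-factorable multigraphs,
{\itshape Combinatorica} {\bfseries 16} (1996) 343--352.

\bibitem{ERT}
{\scshape P. Erd\H{o}s, A. L. Rubin, H. Taylor},
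Choosability in graphs,
{\itshape Congr. Numer.} {\bfseries 26} (1980) 125--157.

\bibitem{FA}
{\scshape A. Frank},
On disjoint trees and arborescences,
in: {\itshape Algebraic Methods in Graph Theory}, Colloq. Math. Soc. J. Bolyai {\bfseries 25}, North-Holland (1978) 159--169.

\bibitem{FC}
{\scshape A. Frank},
Covering branchings,
{\itshape Acta Sci. Math. (Szeged)} {\bfseries 41} (1979) 77--81.

\bibitem{fkiki}
{\scshape A. Frank, T. Kir\'aly, Z. Kir\'aly},
On the orientation of graphs and hypergraphs,
{\itshape Discret. Appl. Math.} {\bfseries 131} (2003) 385--400.

\bibitem{Gal}
{\scshape F. Galvin},
The list chromatic index of a bipartite multigraph,
{\itshape J. Combin. Theory Ser. B} {\bfseries 63} (1995) 153--158.

\bibitem{HKK}
{\scshape F. H\"orsch, T. Kaiser, M. Kriesell},
Rainbow bases in matroids,
{\itshape SIAM J. Discret. Math.} {\bfseries 38} (2024) 1472--1491.

\bibitem{japan}
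{\scshape N. Kamiyama, N. Katoh, A. Takizawa},
Arc-disjoint in-trees in directed graphs,
{\itshape Combinatorica} {\bfseries 29} (2009) 197--214.

\bibitem{cskir}
{\scshape Cs. Kir\'aly},
On maximal independent arborescence packing,
{\itshape SIAM J. Discret. Math.} {\bfseries 30} (2016) 2107--2114.

\bibitem{KP}
{\scshape T. Kir\'aly, J. Pap},
On the list colouring of two matroids,
EGRES Quick-Proof QP-2010-01, Egerv\'ary Research Group, Budapest (2010).

\bibitem{LL}
{\scshape M. Laso\'n, W. Lubawski},
On-line list coloring of matroids,
{\itshape Discret. Appl. Math.} {\bfseries 217} (2017) 353--355.

\bibitem{Sch}
{\scshape U. Schauz},
A paintability version of the Combinatorial Nullstellensatz, and list colorings of $k$-partite $k$-uniform hypergraphs,
{\itshape Electron. J. Combin.} {\bfseries 17} (2010) R176.

\bibitem{Sey}
{\scshape P. D. Seymour},
A note on list arboricity,
{\itshape J. Combin. Theory Ser. B} {\bfseries 72} (1998) 150--151.

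\bibitem{Sz}
{\scshape Z. Szigeti},
Packing mixed hyperarborescences,
arXiv preprint (September 2023).

\bibitem{Tut}
{\scshape W. T. Tutte},
The dissection of equilateral triangles into equilateral triangles,
{\itshape Proc. Cambridge Philos. Soc.} {\bfseries 44} (1948) 463--482.

\end{thebibliography}
\end{document}
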